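\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{context}[theorem]{Context}

\newcommand{\forces}{\Vdash}
\newcommand{\rest}{{\restriction}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\st}{{\bf st}}
\newcommand{\ub}{{\rm ub}}
\newcommand{\acc}{{\rm acc}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\vare}{\varepsilon}
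\newcommand{\diag}{\mathop{\triangle}}
\newcommand{\name}[1]{{\underset{\sim}{#1}}{}}

\begin{document}

\title{How much reasonable completeness can be iterated?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be inaccessible. Ros{\l}anowski and Shelah proved that
$\lambda$--support iterations of reasonably B--bounding forcing notions are
reasonably {\bf b}--bounding. We isolate a property between these two which is
itself preserved, and we show that the result is sharp. An iteration of length
$\omega$ of reasonably {\bf a}--bounding forcing notions may collapse
$\lambda^+$, and we find the exact number of rounds in the underlying game
which makes iterations $\lambda$--proper. Iterations of reasonably C--bounding
forcing notions may collapse $\lambda^+$ as well. This answers two questions
of Ros{\l}anowski and Shelah.
\end{abstract}

\maketitle

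\section{Introduction}
Iterations with uncountable supports need not preserve properness; see Shelah
\cite[Appendix, 3.6]{Sh:f} and Ros{\l}anowski \cite{Ro18}. For an inaccessible
$\lambda$, Ros{\l}anowski and Shelah \cite{RoSh:860} gave a sufficient
condition in terms of games. At each of $\lambda$ stages the player Generic
offers fewer than $\lambda$ conditions and her opponent strengthens them. If
she can win while offering the conditions simultaneously, the forcing is {\em
reasonably B--bounding}. If she can win while offering them one by one, it is
{\em reasonably {\bf b}--bounding}. The main theorem of \cite{RoSh:860} says
that $\lambda$--support iterations of forcings of the first kind are of the
second kind, and hence $\lambda$--proper. It remains a basic tool, see
\cite{Ro26}. The paper also introduced intermediate {\em double\/} properties,
and it asked whether they really differ from the other two, and whether there
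is an iteration theorem for the weaker C--bounding property. (We refer to the
arXiv version of \cite{RoSh:860}.)

The closest later results are by the same authors. In \cite[\S 1]{RoSh:888}
the theorem is extended to certain filters which grow along the iteration. In
\cite[Theorem 2.13]{RoSh:890} a form of the double property is shown to be
preserved, but the number of conditions offered at each stage is prescribed in
advance and the strategies have to satisfy an extra requirement called
niceness. Other iterable conditions, which we do not try to subsume, are given
in \cite{RoSh:777,RoSh:888,RoSh:942,RoSh:1001}.

In Section 2 we define {\em persistently bounding\/} forcing notions by letting
the opponent decide which of the conditions is treated next, repetitions
being allowed. Theorem \ref{main} says that this property is preserved in
$\lambda$--support iterations. It needs neither niceness nor a prescribed
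number of conditions, and the filter may vary with the coordinate. In Section
3 we see that it strictly weakens the hypothesis of the theorem of
\cite{RoSh:860} and strengthens its conclusion.

One would most like to know that the {\bf b}--bounding property itself is
preserved. In Section 4 we refute this for every inaccessible $\lambda$: an
iteration of length $\omega$ of reasonably {\bf a}--bounding forcings may
collapse $\lambda^+$ (Theorem \ref{collapse}). The example meets Theorem
\ref{main} exactly. If at stage $\alpha$ there are $\kappa_\alpha$ conditions,
each treated $\rho_\alpha$ times, then (for suitable $\kappa_\alpha$) the
resulting property can be iterated if and only if $\rho_\alpha\geq
\kappa_\alpha$ on a positive set (Conclusion \ref{threshold}). We also
determine which normal filters may be mixed in one iteration (Conclusion
\ref{filters}), and we answer the two questions mentioned above (Conclusions
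\ref{reverse} and \ref{cbound}). One case of the double property remains open
(Problem \ref{open}).
\medskip

\noindent{\bf Notation:}\quad As in \cite{RoSh:860}, $p\leq q$ means that $q$
is the stronger condition.
\begin{enumerate}
\item Forcing notions are atomless and have a weakest element $\emptyset$.
Names carry a tilde below, except for the name $\Gamma_\bbQ$ of the generic
filter. Two forcing notions are {\em equivalent\/} if their Boolean
completions are isomorphic.
\item Conditions in a $\lambda$--support iteration $\langle\bbP_\xi,
\name{\bbQ}_\xi:\xi<\gamma\rangle$ with limit $\bbP_\gamma$ are total
functions on $\gamma$. The support of $p$ consists of those $\xi$ for which
$p(\xi)$ is not forced to be $\emptyset$; it has size at most $\lambda$. A
generic $G\subseteq\bbP_\gamma$ induces $G_\xi\subseteq\bbP_\xi$ and a filter
$G(\xi)$ on the $\xi$th iterand.
\item Normal filters on $\lambda$ are proper and contain all clubs. We put
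$\diag_{\beta<\lambda}X_\beta=\{\alpha<\lambda:(\forall\beta<\alpha)(\alpha\in
X_\beta)\}$.
\item For a set $e$ of ordinals, $\acc(e)$ is the set of limit ordinals
$\delta$ with $\sup(e\cap\delta)=\delta$.
\end{enumerate}

\begin{context}\label{con}
Throughout the paper:
\begin{enumerate}
\item[(a)] $\lambda$ is strongly inaccessible and $\cU$ is a normal filter on
$\lambda$;
\item[(b)] $\bar\mu=\langle\mu_\alpha:\alpha<\lambda\rangle$ consists of
infinite regular cardinals $\mu_\alpha\leq\lambda$ such that
$|\prod_{\beta<\alpha}f(\beta)|<\mu_\alpha$ for all $f:\alpha\longrightarrow
\mu_\alpha$;
\item[(c)] $\bar\theta=\langle\theta_\alpha:\alpha<\lambda\rangle$ consists of
ordinals $\theta_\alpha\leq\lambda$, and $\theta_\alpha$ is larger than every
cardinal below $\mu_\alpha$.
\end{enumerate}
For instance, $\theta_\alpha$ may be $\lambda$ or $\mu_\alpha$, and if
$\mu_\alpha=\kappa^+$ it may be the ordinal $\kappa+1$.
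\end{context}

\section{Preliminaries on strategic completeness}

\begin{definition}
Let $\bbQ$ be a forcing notion.
\begin{enumerate}
\item Two players build an increasing sequence $p_0\leq q_0\leq p_1\leq\dots$
in $\bbQ$. At each step $i<\lambda$, Incomplete picks $p_i$ and then Complete
picks $q_i$. We call $\bbQ$ {\em strategically $({<}\lambda)$--complete\/} if
Complete has a strategy ensuring that legal moves exist at all steps.
\item $\bbQ$ is {\em $\lambda$--proper\/} if for large regular $\chi$ there is
$x\in{\mathcal H}(\chi)$ with the following property. If $\bbQ,x\in N\prec
{\mathcal H}(\chi)$, $|N|=\lambda$ and ${}^{<\lambda}N\subseteq N$, then every
$p\in\bbQ\cap N$ has an extension which forces $\name{\tau}\in N$ for all
names $\name{\tau}\in N$ for ordinals. Such forcings preserve $\lambda^+$.
\end{enumerate}
\end{definition}

A strategically $({<}\lambda)$--complete $\bbQ$ adds no sequences of length
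$<\lambda$ of elements of $\bV$, so it preserves our assumptions on
$\lambda,\bar\mu,\bar\theta$. In the extension $\cU$ generates a normal filter
$\cU^\bbQ$, consisting of the supersets of diagonal intersections of members
of $\cU$ (see \cite{RoSh:860}). When we speak of $\cU$ in an extension, we mean
this filter.

\begin{proposition}\label{ub}
Let $\bbQ$ be strategically $({<}\lambda)$--complete. There is a function
$\ub:{}^{<\lambda}\bbQ\longrightarrow\bbQ$ as follows. Call $\bar q=\langle
q_i:i<j\rangle$ {\em tame\/} if $j<\lambda$ and $\ub(\bar q\rest i)\leq q_i$
for all $i<j$. Then:
\begin{enumerate}
\item[(a)] if $\bar q$ is tame, $\ub(\bar q)$ is an upper bound of $\bar q$;
\item[(b)] if $\bar q$ is empty or all its terms are $\emptyset$, then
$\ub(\bar q)=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (b) does not apply, delete the initial block of $\emptyset$'s from $\bar q$
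and use the remaining terms as moves of Incomplete against a fixed winning
strategy. If these moves are legal, let $\ub(\bar q)$ be a legal next move of
Incomplete, and otherwise let it be $\emptyset$. By induction on the length,
the moves are legal whenever $\bar q$ is tame.
\end{proof}

\begin{proposition}\label{iter}
Let $\bbP_\gamma$ be the limit of a $\lambda$--support iteration of
strategically $({<}\lambda)$--complete forcing notions.
\begin{enumerate}
\item {\rm \cite[Prop. A.1.6]{RoSh:777}} $\bbP_\gamma$ is strategically
$({<}\lambda)$--complete.
\item If $G\subseteq\bbP_\gamma$ is generic, $q\in\bbP_\gamma$ and
$q(\xi)[G_\xi]\in G(\xi)$ for all $\xi<\gamma$, then $q\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(2)\quad Otherwise some $r\in G$ forces the assumption and is incompatible
with $q$. For each $\xi$, the condition $r\rest\xi$ forces that $r(\xi)$ and
$q(\xi)$ are compatible, since $r$ forces both into $G(\xi)$. Let $r\rest\xi$
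force that $r'(\xi)$ is a common extension, with $r'(\xi)=\emptyset$ outside
the supports of $q$ and $r$. Then $r'\geq q,r$, a contradiction.
\end{proof}

\section{Beyond the ABC: persistence}

We put the games of \cite{RoSh:860} and two further games into a common form.

\begin{definition}\label{games}
Let $\bbQ$ be strategically $({<}\lambda)$--complete, let $p\in\bbQ$, and let
$\name{\cF}$ be a $\bbQ$--name for a family of subsets of $\lambda$ closed
under supersets. Each of the following games between Generic (she) and
Antigeneric (he) has $\lambda$ stages. Generic opens stage $\alpha$ by
choosing a non-zero ordinal $\zeta_\alpha<\mu_\alpha$, whose elements we call
{\em threads}. In a {\em turn in thread $t$} she offers a condition stronger
than all answers given so far in thread $t$ at this stage, and he {\em
answers\/} with an extension of her offer. A {\em round\/} consists of one
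turn in each thread, in increasing order. The games differ in the schedule of
turns within stage $\alpha$.
\begin{enumerate}
\item {\em The parallel game}. There is one turn in each thread, and Generic
makes all her offers before she sees any answer.
\item {\em The sequential game}. There is one round.
\item {\em The double game}. After one round Antigeneric names a non-zero
ordinal $i<\lambda$, and $i$ more rounds are played.
\item {\em The $(\bar\kappa,\bar\rho)$--game}, for sequences $\bar\kappa,
\bar\rho$ of non-zero ordinals below $\lambda$. Here $\zeta_\alpha=
\kappa_\alpha$ is prescribed (so $\bar\mu$ plays no role), and $\rho_\alpha$
rounds are played.
\item {\em The persistent game}. At each step Antigeneric either closes the
stage or {\em calls\/} a thread, in which a turn is then played. He must keep
the length of the sequence of turns of this stage below $\theta_\alpha$, and
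he loses as soon as he breaks this rule.
\end{enumerate}
The {\em success set\/} of a play is the name $\name{X}$ for the set of those
$\alpha<\lambda$ for which there is $t<\zeta_\alpha$ such that all answers
given in thread $t$ at stage $\alpha$ belong to $\Gamma_\bbQ$. Generic wins if
she always has a legal move and some $p^*\geq p$ forces $\name{X}\in
\name{\cF}$.
\end{definition}

\begin{definition}
Let $\bbQ$ be strategically $({<}\lambda)$--complete. Below, ``Generic wins''
means that she has a winning strategy for every $p\in\bbQ$.
\begin{enumerate}
\item (\cite{RoSh:860})\quad $\bbQ$ is {\em reasonably A--, B--\/} or {\em
C--bounding\/} (over $\cU,\bar\mu$) if Generic wins the parallel game with
$\name{\cF}$ equal to $\{\lambda\}$, to $\cU^\bbQ$, or to the family of
$\cU^\bbQ$--positive sets, respectively. In the same way the sequential game
defines {\em reasonably {\bf a}--, {\bf b}--, {\bf c}--bounding}, and the
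double game defines {\em reasonably double {\bf a}--, {\bf b}--bounding}.
\item $\bbQ$ is {\em $(\bar\kappa,\bar\rho)$--bounding over $\name{\cF}$} if
Generic wins the $(\bar\kappa,\bar\rho)$--game.
\item $\bbQ$ is {\em persistently bounding over $\name{\cF},\bar\mu,
\bar\theta$} if Generic wins the persistent game.
\end{enumerate}
We write ``over $\cU$'' for ``over $\cU^\bbQ$'', and we often omit
``reasonably''.
\end{definition}

The order of the threads is irrelevant in the persistent game, so there we
always assume that $\zeta_\alpha$ is a cardinal.

\begin{observation}\label{impl}
Fix $\bbQ$ and $\name{\cF}$ as above.
\begin{enumerate}
\item If Generic wins the parallel game, she wins the persistent game.
\item If she wins the persistent game, she wins the sequential game. If all
$\theta_\alpha$ equal $\lambda$, she then wins the double game too.
\item If all $\theta_\alpha$ are below $\lambda$ and she wins the double game,
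she wins the persistent game.
\item If she wins the sequential game and the members of $\name{\cF}$ are
forced to be unbounded, then $\bbQ$ is $\lambda$--proper.
\end{enumerate}
\end{observation}

\begin{proof}
(1)\quad Suppose her parallel strategy offers $\langle p_t:t<\zeta_\alpha
\rangle$. Let $\bar q_t$ be the tame sequence consisting of $p_t$ followed by
the answers given so far in thread $t$. When $t$ is called, she offers
$\ub(\bar q_t)$. When the stage is closed, she reports the conditions
$\ub(\bar q_t)$ to the parallel strategy as the answers.

(2)\quad Calling the threads in increasing order is legal, since the cardinal
$\zeta_\alpha$ is below $\theta_\alpha$. If $\theta_\alpha=\lambda$, this may
be repeated any number $<\lambda$ of times.

(3)\quad She runs an auxiliary play of the double game, in which she also
supplies the answers. An answer is {\em trivial\/} if it equals the offer. At
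stage $\alpha$ she plays the first round with trivial answers and names
$i=\theta_\alpha$. For each call of a thread $t$ she uses one new round, in
which the turn in thread $t$ is the real turn and all other answers are
trivial. When the stage is closed, she finishes the remaining rounds
trivially. The real success set includes the auxiliary one.

(4)\quad Let $N$ contain $p$ and a winning strategy for $p$, and list the
names for ordinals from $N$ in type $\lambda$. At stage $\alpha$ let
Antigeneric answer with conditions from $N$ which decide the first $\alpha$
names. All positions are in $N$, as ${}^{<\lambda}N\subseteq N$. The condition
$p^*$ forces every listed name into $N$.
\end{proof}

\begin{theorem}\label{main}
Let $\langle\bbP_\xi,\name{\bbQ}_\xi:\xi<\gamma\rangle$ be a
$\lambda$--support iteration, $\gamma>0$. Let $\name{\cF}_\xi$ be
$\bbP_{\xi+1}$--names and $\name{\cF}$ a $\bbP_\gamma$--name for families of
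subsets of $\lambda$ closed under supersets. Assume that for all $\xi<\gamma$:
\begin{enumerate}
\item[(a)] $\forces_{\bbP_\xi}$`` $\name{\bbQ}_\xi$ is persistently bounding
over $\name{\cF}_\xi,\bar\mu,\bar\theta$ '',
\item[(b)] $\forces_{\bbP_\gamma}$`` $\name{\cF}_\xi\subseteq\name{\cF}$ and
$\name{\cF}$ is closed under diagonal intersections ''.
\end{enumerate}
Then $\bbP_\gamma$ is persistently bounding over $\name{\cF},\bar\mu,
\bar\theta$.
\end{theorem}

\begin{proof}
By \ref{iter}(1), $\bbP_\gamma$ is strategically $({<}\lambda)$--complete. For
each $\xi<\gamma$ fix a $\bbP_\xi$--name $\name{\ub}_\xi$ for a function as in
\ref{ub}. Let $p\in\bbP_\gamma$. We describe a strategy for Generic; all free
choices are made by a fixed well ordering.

At the end of each stage $\alpha$ she picks an ordinal $\xi_\alpha<\gamma$. We
put $w_\alpha=\{\xi_\beta:\beta<\alpha\}$ and $W=\bigcup_{\alpha<\lambda}
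w_\alpha$. By bookkeeping she ensures that $W$ includes the support of $p$ and
the supports of all the conditions $q_j$ constructed below (there are fewer
than $\lambda$ of them at each stage). For $\xi<\gamma$ she also keeps a
$\bbP_\xi$--name $\name{h}^\alpha_\xi$, the {\em record\/} of $\xi$ before
stage $\alpha$. The weakest condition of $\bbP_\xi$ will force the following.
\begin{enumerate}
\item[$(*)_1$] $\name{h}^0_\xi=\langle p(\xi)\rangle$. If $\xi\notin
w_\alpha$, then $\name{h}^\alpha_\xi$ is a tame sequence extending
$\name{h}^\beta_\xi$ for all $\beta<\alpha$, and each of its terms is $p(\xi)$
or is $q_j(\xi)$ for one of the conditions $q_j$ constructed earlier.
\item[$(*)_2$] Let $\xi\in w_{\beta+1}\setminus w_\beta$. At the end of stage
$\beta$ Generic fixes names $\name{r}_\xi$ for a condition in
$\name{\bbQ}_\xi$ and $\name{\st}_\xi$ for a winning strategy in the
persistent game for $\name{r}_\xi$. For $\alpha>\beta$, the record
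$\name{h}^\alpha_\xi$ is a legal play of the first $\alpha$ stages of that
game according to $\name{\st}_\xi$, and these plays extend one another.
\end{enumerate}
At limit stages she takes unions of the records.

Consider stage $\alpha$ and write $w=w_\alpha$. For $\xi\in w$ let
$\name{\zeta}_\xi$ name the number of threads which $\name{\st}_\xi$ chooses
after $\name{h}^\alpha_\xi$. For a function $s$ on a subset of $w$, we write
$s\rest\xi$ for its restriction to $w\cap\xi$.
\medskip

\noindent{\em Visits.}\quad During the stage Generic makes a sequence of {\em
visits}. Visit $i$ has a {\em height\/} $\gamma_i\in w\cup\{\gamma\}$ and an
{\em address\/} $s_i:w\cap\gamma_i\longrightarrow\lambda$, and it produces
conditions $p_i\leq q_i$ in $\bbP_{\gamma_i}$. At any moment, for $\xi<\gamma$
and $s:w\cap\xi\longrightarrow\lambda$, let $J(\xi,s)$ be the set of visits
$j$ already made at this stage such that $\gamma_j>\xi$ and $s_j\rest\xi=s$.
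Let $\name{h}(\xi,s)$ be the $\bbP_\xi$--name for the following continuation
of $\name{h}^\alpha_\xi$.
\begin{itemize}
\item If $\xi\notin w$, append $\langle q_j(\xi):j\in J(\xi,s)\rangle$.
\item If $\xi\in w$, open stage $\alpha$ with $\name{\zeta}_\xi$ threads and
append one turn for each $j\in J(\xi,s)$. Its offer is $p_j(\xi)$ and its
answer is $q_j(\xi)$. Its thread is $s_j(\xi)$ if $s_j(\xi)<\name{\zeta}_\xi$,
and $0$ otherwise.
\end{itemize}
She keeps the following true.
\begin{enumerate}
\item[$(*)_3$] The weakest condition forces that $\name{h}(\xi,s)$ is tame if
$\xi\notin w$, and that it is a legal position according to $\name{\st}_\xi$
if $\xi\in w$.
\end{enumerate}

Given $\gamma_i$ and $s_i$, visit $i$ is made as follows. For $\xi\in\gamma_i
\setminus w$ let $p_i(\xi)$ name $\name{\ub}_\xi(\name{h}(\xi,s_i\rest\xi))$.
For $\xi\in\gamma_i\cap w$ let $p_i(\xi)$ name the offer made by
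$\name{\st}_\xi$ in the position $\name{h}(\xi,s_i\rest\xi)$ when the thread
$s_i(\xi)$ is called (or the thread $0$, if $s_i(\xi)\geq\name{\zeta}_\xi$).
This call is legal by $(*)_5$ below. By $(*)_1$ and \ref{ub}(b), the support
of $p_i$ is covered by $w$ and the supports of $p$ and of the earlier $q_j$'s.
Hence $p_i\in\bbP_{\gamma_i}$.

Next some $q\geq p_i$ in $\bbP_{\gamma_i}$ is supplied, in a way specified
below. Let $q_i(\xi)$ name the condition which equals $q(\xi)$ if $q(\xi)\geq
p_i(\xi)$, and equals $p_i(\xi)$ otherwise. By induction on the coordinates,
$q\leq q_i\leq q$. Moreover $p_i(\xi)\leq q_i(\xi)$ is forced by the weakest
condition, so $(*)_3$ is preserved. Comparing coordinates we get:
\begin{enumerate}
\item[$(*)_4$] if visits $j<i$ have height $\gamma$ and the same address, then
$q_j\leq p_i$.
\end{enumerate}

\noindent{\em The threads.}\quad By recursion on $\vare\in w$, Generic defines
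non-zero cardinals $\zeta(\vare,s)<\mu_\alpha$ for $s\in T_\vare$, where for
$\xi\leq\gamma$
\[T_\xi=\big\{s\in{}^{w\cap\xi}\lambda:\ s(\vare)<\zeta(\vare,s\rest\vare)
\mbox{ for all }\vare\in w\cap\xi\big\}.\]
If $\mu_\alpha=\kappa^+$, she simply lets $\zeta(\vare,s)=\kappa$. If
$\mu_\alpha$ is a limit cardinal, then for each $s\in T_\vare$ in turn she
makes a {\em private\/} visit with height $\vare$ and address $s$. In it she
herself supplies a condition $q$ deciding $\name{\zeta}_\vare$, and she lets
$\zeta(\vare,s)$ be the decided value.

By induction, $|T_\xi|<\mu_\alpha$ for all $\xi\leq\gamma$. Indeed, by
regularity $f(\vare)=\sup\{\zeta(\vare,s):s\in T_\vare\}<\mu_\alpha$ for
$\vare\in w\cap\xi$. Since $T_\xi\subseteq\prod_{\vare\in w\cap\xi}f(\vare)$
and $|w|\leq|\alpha|$, clause \ref{con}(b) applies.

Now Generic opens the real stage with $|T_\gamma|$ threads, which she
identifies with the members of $T_\gamma$. When Antigeneric calls $s\in
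T_\gamma$, she makes a visit $i$ with height $\gamma$ and address $s$. She
offers $p_i$, and his answer is the condition $q$. Her offer is legal by
$(*)_4$. As long as he obeys the rules,
\begin{enumerate}
\item[$(*)_5$] the sequence of all visits of this stage, including the current
one, has length below $\theta_\alpha$.
\end{enumerate}
This is clear if $\mu_\alpha$ is a successor cardinal. Otherwise
$\theta_\alpha\geq\mu_\alpha$, and the private visits form a sequence of some
length $\pi<\mu_\alpha$, because $|w|<\mu_\alpha$. So $\pi+\ell<\pi+
\theta_\alpha=\theta_\alpha$ for all $\ell<\theta_\alpha$.
\medskip

\noindent{\em Closing the stage.}\quad When the stage is closed, Generic
defines a name $\name{s}^\alpha$ for a member of $T_\gamma$ by recursion on
$\vare\in w$. Given $s=\name{s}^\alpha\rest\vare$, let $\name{s}^\alpha(\vare)$
be the least $t<\zeta(\vare,s)$ such that
\begin{enumerate}
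\item[$(*)_6$] $q_j(\vare)[G_\vare]\in G(\vare)$ for all $j\in J(\vare,s)$
with $s_j(\vare)=t$,
\end{enumerate}
and let it be $0$ if there is no such $t$. For every $\xi\leq\gamma$, the
sequence $\name{s}^\alpha\rest\xi$ is determined by $G_\xi$. It belongs to
$\bV$ by \ref{iter}(1), and hence to $T_\xi$. Thus $\name{h}(\xi,
\name{s}^\alpha\rest\xi)$ may be regarded as a $\bbP_\xi$--name.

Generic picks $\xi_\alpha$. For $\xi\notin w_{\alpha+1}\setminus w$ she lets
$\name{h}^{\alpha+1}_\xi=\name{h}(\xi,\name{s}^\alpha\rest\xi)$, with the
stage declared closed if $\xi\in w$. For $\xi\in w_{\alpha+1}\setminus w$ she
lets
\[\name{r}_\xi=\name{\ub}_\xi\big(\name{h}(\xi,\name{s}^\alpha\rest\xi)\big)\]
and chooses $\name{\st}_\xi$. In this case $\name{h}^{\alpha+1}_\xi$ is the
play in which the stages $\leq\alpha$ are closed without any turns. By
$(*)_3$, the demands $(*)_1$ and $(*)_2$ still hold. The strategy is now
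defined.
\medskip

Consider a full play according to it. For $\xi\in W$ the records form a name
for a play according to $\name{\st}_\xi$; let $\name{X}_\xi$ be its success
set. Choose a name $p^*(\xi)$ for a condition above $\name{r}_\xi$ which
forces $\name{X}_\xi\in\name{\cF}_\xi$. For $\xi\notin W$ let $p^*(\xi)=
\emptyset$. Then $p^*\in\bbP_\gamma$ and $p^*\geq p$.

\begin{claim}
Let $G\ni p^*$ be generic, let $\alpha\in\diag_{\beta<\lambda}
\name{X}_{\xi_\beta}[G]$ and let $s=\name{s}^\alpha[G]$. Then $q_j\in G$ for
every visit $j$ of stage $\alpha$ with height $\gamma$ and address $s$.
\end{claim}

\begin{proof}[Proof of the Claim]
By \ref{iter}(2) it suffices to prove, by induction on $\xi<\gamma$, that
$q_j(\xi)[G_\xi]\in G(\xi)$ for each visit $j$ of stage $\alpha$ with
$\gamma_j>\xi$ and $s_j\rest(\xi+1)=s\rest(\xi+1)$.

If $\xi\notin W$, then $q_j(\xi)=\emptyset$. If $\xi\in W\setminus w_\alpha$,
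then $q_j(\xi)[G_\xi]$ is a term of $\name{h}(\xi,s\rest\xi)[G_\xi]$. This is
an initial segment of the tame sequence from which $\name{r}_\xi[G_\xi]$ is
computed. So $q_j(\xi)[G_\xi]\leq\name{r}_\xi[G_\xi]\leq p^*(\xi)[G_\xi]\in
G(\xi)$.

Let $\xi\in w_\alpha$. We first check that $\name{\zeta}_\xi[G_\xi]\leq
\zeta(\xi,s\rest\xi)$. This is clear if $\mu_\alpha$ is a successor cardinal.
Otherwise let $k$ be the private visit with height $\xi$ and address
$s\rest\xi$. By the inductive hypothesis and \ref{iter}(2) we have $q_k\in
G_\xi$, so equality holds.

Now $\alpha\in\name{X}_\xi[G]$, and stage $\alpha$ of the play on coordinate
$\xi$ is the one recorded in $\name{h}(\xi,s\rest\xi)[G_\xi]$. Hence, for some
$t<\name{\zeta}_\xi[G_\xi]\leq\zeta(\xi,s\rest\xi)$, all its answers in thread
$t$ are in $G(\xi)$. This $t$ satisfies $(*)_6$ for $\xi$ and $s\rest\xi$.
Therefore $s(\xi)$ satisfies $(*)_6$ too, which is what we had to show.
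\end{proof}

By the Claim, $p^*$ forces that the success set of the real play includes
$\diag_{\beta<\lambda}\name{X}_{\xi_\beta}$. By (b), Generic has won.
\end{proof}

\begin{remark}
The framework of this proof (a growing set of active coordinates, and a tree
along which the numbers of threads are decided) comes from
\cite{RoSh:777,RoSh:860}. Repeated turns were used for a preservation theorem
in \cite{RoSh:890}. What is added here is that the tree is found by private
turns inside the games on the coordinates, and that its relevant branch is
selected by $(*)_6$, so different threads need not be incompatible.
\end{remark}

\section{Consequences of persistence}

\begin{corollary}\label{pres}
\begin{enumerate}
\item Being persistently bounding over $\cU,\bar\mu,\bar\theta$ is preserved
in $\lambda$--support iterations, and it implies $\lambda$--properness. The
same holds with $\{\lambda\}$ in place of $\cU$.
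\item If all $\mu_\alpha$ are below $\lambda$, then $\lambda$--support
iterations of double {\bf b}--bounding forcing notions are {\bf b}--bounding
(over $\cU,\bar\mu$).
\end{enumerate}
\end{corollary}

\begin{proof}
Use \ref{main} and \ref{impl}, with $\bar\theta=\bar\mu$ for (2).
\end{proof}

For $\theta_\alpha=\lambda$, part (1) and \ref{impl}(1,2) give the iteration
theorems of \cite{RoSh:860}, including their double versions. The growing
filters of \cite[\S 1]{RoSh:888} are an instance of \ref{main}(b).

\begin{corollary}\label{enough}
Let $\kappa_\alpha<\lambda$ be infinite cardinals with
$\kappa_\alpha^{|\alpha|}\leq\kappa_\alpha$, and let $0<\rho_\alpha<\lambda$.
If $A=\{\alpha<\lambda:\rho_\alpha\geq\kappa_\alpha\}$ is $\cU$--positive, then
all $\lambda$--support iterations of forcing notions which are $(\bar\kappa,
\bar\rho)$--bounding over $\cU$ are $\lambda$--proper.
\end{corollary}

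\begin{proof}
Let $\cU'$ be the normal filter generated by $\cU\cup\{A\}$, and let
$\mu_\alpha=\kappa_\alpha^+$ and $\theta_\alpha=\kappa_\alpha+1$. By
\ref{pres} it suffices to see that the iterands are persistently bounding over
$\cU',\bar\mu,\bar\theta$. Generic runs an auxiliary play of the $(\bar\kappa,
\bar\rho)$--game. At a stage $\alpha\in A$ the sequence of calls has length at
most $\kappa_\alpha\leq\rho_\alpha$, so she can spend one round on each call,
as in \ref{impl}(3). At a stage $\alpha\notin A$ she gives trivial answers in
the auxiliary play, and in the real play she uses one thread and the function
$\ub$. The real success set includes the intersection of $A$ with the
auxiliary one.
\end{proof}

The parallel game cannot take the place of the persistent one in \ref{pres},
even for two steps.

\begin{proposition}\label{twostep}
Let $\bbP=\bbQ_0*\name{\bbQ}_1$, where both iterands are strategically
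$({<}\lambda)$--complete and $\name{\bbQ}_1$ is forced to add a new set
$\name{Y}\subseteq\lambda$. Then no forcing notion equivalent to $\bbP$ is
B--bounding over $\cU,\bar\mu$.
\end{proposition}

\begin{proof}
A winning strategy in the parallel game transfers to an equivalent forcing:
replace each offer and each answer by a stronger condition of the other
forcing. So suppose Generic has one for $\bbP$. At stage $\alpha$ let
Antigeneric extend her offers to decide $\name{Y}\cap\alpha$, and then make
their first coordinates pairwise incompatible. This is possible because fewer
than $\lambda$ conditions in an atomless strategically
$({<}\lambda)$--complete forcing have pairwise incompatible extensions
\cite[Prop. A.1.4]{RoSh:777}.

Let $p^*$ witness her victory, and work in $\bV[G]$, where $G\subseteq\bbQ_0$
is generic and $p^*(0)\in G$. At most one answer of stage $\alpha$ has its
first coordinate in $G$. Let $y_\alpha$ be the value which it gives to
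$\name{Y}\cap\alpha$ (or $\emptyset$, if there is no such answer). There are
names $\name{A}_i$ for members of $\cU$ such that $p^*(1)$ forces
$\name{Y}\cap\alpha=y_\alpha$ for all $\alpha\in\diag_{i<\lambda}\name{A}_i$.
As $\name{Y}$ is new, there are $\beta<\lambda$ and $r^0,r^1\geq p^*(1)$
deciding ``$\beta\in\name{Y}$'' differently. For $k<2$ build an increasing
sequence $\langle r^k_i:i<\lambda\rangle$ above $r^k$ with $r^k_i\forces
\name{A}_i=A^k_i$. Take $\alpha>\beta$ in $\diag_{i<\lambda}(A^0_i\cap
A^1_i)$. Both $r^0_\alpha$ and $r^1_\alpha$ force $\name{Y}\cap\alpha=
y_\alpha$, a contradiction.
\end{proof}

\begin{remark}\label{sacks}
Kanamori's $\lambda$--Sacks forcing \cite{Ka80} is A--bounding over $\bar\mu$
by the usual fusion. (At stage $\alpha$ Generic offers the restrictions of the
current tree to the immediate successors of its $\alpha$th splitting nodes,
and the union of the answers is the next tree.) So its two-step iteration is
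persistently bounding over $\{\lambda\},\bar\mu,\bar\theta$ for every
$\bar\theta$, but it is not equivalent to a B--bounding forcing.
\end{remark}

\section{Forcing notions and counterexamples}

Let $S=\{\delta<\lambda^+:\cf(\delta)=\lambda\}$. Our examples add a club of
$\lambda^+$ which is thin below each of its limit points in $S$.

\begin{definition}
Let $\bar W=\langle W_\delta:\delta\in S\rangle$, where $W_\delta\subseteq
\cP(\delta)\times\cP(\delta)$.\\
{\bf A condition in $\bbQ(\bar W)$} is a pair $p=(e^p,\langle C^p_\delta:
\delta\in S\cap\acc(e^p)\rangle)$, where $e^p$ is a closed bounded subset of
$\lambda^+$ and $(e^p\cap\delta,C^p_\delta)\in W_\delta$ for all $\delta\in
S\cap\acc(e^p)$. We call $C^p_\delta$ the {\em witness\/} at $\delta$.\\
{\bf The order} is end-extension in both coordinates.
\end{definition}

A chain of length $<\lambda$ has a least upper bound: take the union and close
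it, which needs no new witness. Any ordinal $<\lambda^+$ above $e^p$ may be
added to $p$ as a new top point, and compatible conditions are comparable.
Hence $\bbQ(\bar W)$ is $({<}\lambda)$--complete, atomless and separative. The
generic filter gives a closed unbounded set $E\subseteq(\lambda^+)^\bV$ and
witnesses $C_\delta$ for $\delta\in S\cap\acc(E)$.

\begin{definition}
\begin{enumerate}
\item Let $C$ be a closed subset of an ordinal $b$. A {\em target function\/}
for $C,b$ is a function $z$ on $C$ such that
\[x<z(x)\leq\min\big((C\cup\{b\})\setminus(x+1)\big)\quad\mbox{ for }x\in C.\]
A set $e$ {\em obeys\/} $z$ if no value of $z$ belongs to $\acc(e)$.
\item A {\em target system\/} $\bar z$ assigns a target function
$z_{\delta,C}$ for $C,\delta$ to each $\delta\in S$ and each club $C\subseteq
\delta$ of order type $\lambda$.
\item $\bbQ^1(\bar z)=\bbQ(\bar W)$, where $(e,C)\in W_\delta$ if and only if
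$C$ is a club of $\delta$ of order type $\lambda$ and $e$ obeys
$z_{\delta,C}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{q1}
Let $\bar z$ be a target system. Let $\nu_\alpha<\lambda$ be cardinals, let
$0<\rho_\alpha<\nu_\alpha$, and let $\kappa_\alpha=|\prod_{\beta\leq\alpha}
\nu_\beta|$. Then $\bbQ^1(\bar z)$ is $(\bar\kappa,\bar\rho)$--bounding over
$\{\lambda\}$. It is also {\bf a}--bounding over $\bar\mu$, and it adds no new
$\lambda$--sequences of elements of $\bV$.
\end{proposition}

\begin{proof}
Fix a condition $p$, and identify the threads of stage $\alpha$ with the
members of $\prod_{\beta\leq\alpha}\nu_\beta$. Number the turns of the whole
play by $i<\lambda$. Let $t_i$ be the thread of turn $i$, let $q_i$ be its
answer, and put
\[h_i=\sup\Big(e^p\cup\bigcup_{j<i}e^{q_j}\Big).\]
In turn $i$ Generic takes the least upper bound of $p$ and of those $q_j$,
$j<i$, for which $t_j\subseteq t_i$. (Inductively, they form a chain.) She
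adds the top point $h_i+1$ to it and offers the result.

After the play, $\langle h_i:i<\lambda\rangle$ is strictly increasing and
continuous, with supremum $\delta\in S$. The set
\[C=\{h_i:i\mbox{ is the first turn of a round}\}\]
is a club of $\delta$ of order type $\lambda$. Each round corresponds to a
pair $x<x'$ of consecutive elements of $C$, and the intervals $(h_i,h_{i+1}]$
of its turns are pairwise disjoint. If $z_{\delta,C}(x)\in(h_i,h_{i+1}]$ for a
turn $i$ of this round, we say that the round {\em forbids\/} the thread
$t_i$. A round forbids at most one thread, so fewer than $\nu_\alpha$ threads
of stage $\alpha$ are forbidden. Hence we may recursively choose $F\in
\prod_{\alpha<\lambda}\nu_\alpha$ such that no $F\rest(\alpha+1)$ is
forbidden.

The set $M=\{i<\lambda:t_i\subseteq F\}$ contains exactly one turn of each
round, and $\langle q_i:i\in M\rangle$ is increasing. So $e=\bigcup_{i\in M}
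e^{q_i}$ is a club of $\delta$. Let $x<x'$ correspond to a round and let $i\in
M$ be in that round. The earlier answers from $M$ have maxima at most $x$,
and the first point added to $e^{q_i}$ by a later turn from $M$ is above $x'$.
Thus
\[e\cap(x,x')\subseteq(h_i,h_{i+1}].\]
If $z_{\delta,C}(x)$ were in $\acc(e)$, it would lie in $(h_i,h_{i+1}]$, and
$t_i$ would be forbidden. So $e$ obeys $z_{\delta,C}$. Therefore $e\cup
\{\delta\}$, with the inherited witnesses below $\delta$ and the witness $C$
at $\delta$, is a condition $p^*\geq p$. For every $\alpha$ it is stronger
than all answers in the thread $F\rest(\alpha+1)$, so Generic wins.

For $\nu_\alpha=2$ and $\rho_\alpha=1$ we have $\kappa_\alpha<\mu_\alpha$, and
we obtain a winning strategy in the sequential game. If the answers of each
stage $\alpha$ decide $\name{f}(\alpha)$, where $\name{f}$ names a function
from $\lambda$ to $\bV$, then $p^*$ decides all of $\name{f}$.
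\end{proof}

One target function removes only $\lambda$ prescribed points from $\acc(E)\cap
\delta$. We now show that $\omega$ target functions, chosen adaptively, remove
all relevant points.

\begin{definition}
For an ordinal $b$, the game $\Game^{\rm cut}_b$ has $\omega$ innings. In
inning $n$, Builder picks a set $C_n$ closed in $b$, then Cutter picks a
target function $z_n$ for $C_n,b$, and then Builder picks $E_n\subseteq b$
obeying $z_n$. A {\em survivor\/} is an ordinal $\xi\leq b$ of uncountable
cofinality such that
\begin{enumerate}
\item[(i)] $\xi\in\acc(E_n)\setminus\acc(C_n)$ for all $n<\omega$, and
\item[(ii)] $\xi\cap\bigcap_{n<\omega}C_n\neq\emptyset$.
\end{enumerate}
Cutter wins if there are no survivors.
\end{definition}

\begin{proposition}\label{cut}
For every ordinal $b$, Cutter has a winning strategy in $\Game^{\rm cut}_b$.
\end{proposition}

\begin{proof}
We use induction on $b$, the case $b=0$ being trivial. Let $x\leq y<b$ and let
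$A\subseteq\omega$ be infinite. Say that Cutter {\em treats $[x,y)$ on $A$} if
in the innings $n\in A$ she defines $z_n$ on $C_n\cap[x,y)$ by her winning
strategy in $\Game^{\rm cut}_y$, applied to the moves $C_n\cap[x,y)$ and
$E_n\cap y$ (for $n\in A$). These targets are legal in $\Game^{\rm cut}_b$.
\begin{enumerate}
\item[$(\odot)$] If she treats $[x,y)$ on $A$, then no survivor $\xi\leq y$
satisfies $[x,\xi)\cap\bigcap_nC_n\neq\emptyset$.
\end{enumerate}
Indeed, such a $\xi$ would be a survivor of the auxiliary play.

Fix pairwise disjoint infinite sets $A_m\subseteq\omega\setminus m$ for
$m<\omega$. Targets which are not specified below are $z_n(x)=x+1$.
\smallskip

\noindent{\sc Case 1:} $b=y+1$.\quad She treats $[0,y)$ on $\omega$ and wins
by $(\odot)$.
\smallskip

\noindent{\sc Case 2:} $\cf(b)=\omega$.\quad Let $b=\sup_my_m$ with $y_m<b$.
She treats $[0,y_m)$ on $A_m$ for each $m$. Since $b$ is not a survivor, she
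wins by $(\odot)$.
\smallskip

\noindent{\sc Case 3:} $\cf(b)>\omega$.\quad As long as all the sets $C_n$ are
unbounded in $b$, the sets $D_m=C_0\cap\dots\cap C_m$ are clubs of $b$. For
each $m$ and all pairs $x<y$ of consecutive elements of $D_m$, she treats
$[x,y)$ on $A_m$. She can do so because these intervals are disjoint and $D_m$
is known from inning $m$ on.

Suppose some $C_n$ is bounded in $b$, and let $n$ be the first such. If $C_n=
\emptyset$, there are no survivors. Otherwise she abandons the above plan and
puts $z_n(\max C_n)=b$. Then $y=\sup(E_n)<b$, and every survivor is at most
$y$. She treats $[0,y)$ on $\omega\setminus(n+1)$ and wins by $(\odot)$.

Suppose all $C_n$ are unbounded, and let $\xi$ be a survivor. By (i), $\xi<b$.
By (i) and (ii), each set $D_m\cap\xi$ is non-empty and bounded in $\xi$, so
it has a maximum $x_m$. The sequence $\langle x_m:m<\omega\rangle$ is
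non-increasing. Fix $m$ from which on it is constant. Then $x_m\in\bigcap_n
C_n$. Let $y$ be the next element of $D_m$ after $x_m$, so that $x_m<\xi\leq
y<b$. Cutter has treated $[x_m,y)$ on $A_m$, which contradicts $(\odot)$.
\end{proof}

\begin{theorem}\label{collapse}
There is a full support iteration $\langle\bbP_n,\name{\bbQ}_n:n<\omega
\rangle$ of forcing notions of the form $\bbQ^1(\bar z)$ whose limit collapses
$\lambda^+$. In particular, the iterands are $({<}\lambda)$--complete,
reasonably {\bf a}--bounding over $\bar\mu$, and add no new
$\lambda$--sequences.
\end{theorem}

\begin{proof}
For $\delta\in S$ fix in $\bV$ a winning strategy $\st_\delta$ of Cutter in
$\Game^{\rm cut}_\delta$. Suppose $\bbP_n$ is defined, and work in its generic
extension. By \ref{q1}, $\lambda^+$, $S$ and the positions of the games
$\Game^{\rm cut}_\delta$ are the same as in $\bV$. For $m<n$ let $E^m$ and
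$C^m_\delta$ be the club and the witnesses added by $\bbQ_m=\bbQ^1(\bar z^m)$.
Inductively, if $\delta\in S\cap\bigcap_{m<n}\acc(E^m)$, then
\[\big\langle C^m_\delta,\ z^m_{\delta,C^m_\delta},\ E^m\cap\delta:m<n
\big\rangle\]
is a position of $\Game^{\rm cut}_\delta$ according to $\st_\delta$. For such
$\delta$ let $z^n_{\delta,C}$ be the reply of $\st_\delta$ when Builder
continues with $C$. For other $\delta\in S$ let $z^n_{\delta,C}(x)=x+1$. Put
$\bbQ_n=\bbQ^1(\bar z^n)$.

The limit $\bbP_\omega$ is $({<}\lambda)$--complete. Let $G\subseteq
\bbP_\omega$ be generic, and suppose that $(\lambda^+)^\bV$ is a cardinal in
$\bV[G]$. Then $E=\bigcap_nE^n$ is a club of $\lambda^+$. Let $\delta\in E$ be
such that $E\cap\delta$ has order type $\lambda\cdot\lambda$ (the ordinal
product). Then $\delta\in S\cap\bigcap_n\acc(E^n)$, so the positions above
form a full play of $\Game^{\rm cut}_\delta$ according to $\st_\delta$. This
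play is an $\omega$--sequence of elements of $\bV$. Hence it belongs to $\bV$,
and so it has no survivors.

On the other hand, $\bigcap_nC^n_\delta\neq\emptyset$, as $\cf(\delta)>
\omega$. By the choice of $\delta$ there is $\xi\in\acc(E)\cap\delta$ of
cofinality $\lambda$ above the minimum of this intersection. Each $C^n_\delta
\cap\xi$ has size $<\lambda$, so $\xi\notin\acc(C^n_\delta)$. Thus $\xi$ is a
survivor, a contradiction.
\end{proof}

\begin{conclusion}\label{threshold}
Let $\bar\kappa$ be a non-decreasing sequence of infinite cardinals below
$\lambda$ with $\kappa_\alpha^{|\alpha|}\leq\kappa_\alpha$, and let
$0<\rho_\alpha<\lambda$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every $\lambda$--support iteration of forcing notions which are
$(\bar\kappa,\bar\rho)$--bounding over $\cU$ is $\lambda$--proper.
\item[(b)] Every such iteration of length $\omega$ preserves $\lambda^+$.
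\item[(c)] The set $\{\alpha<\lambda:\rho_\alpha\geq\kappa_\alpha\}$ is
$\cU$--positive.
\end{enumerate}
\end{conclusion}

\begin{proof}
By \ref{enough}, (c) implies (a), and (a) implies (b). Suppose (c) fails, so
$B=\{\alpha:\rho_\alpha<\kappa_\alpha\}\in\cU$. Let $\langle\alpha_i:i<\lambda
\rangle$ enumerate $B$ increasingly and put $\nu_i=\kappa_{\alpha_i}$. Then
$\rho_{\alpha_i}<\nu_i$ and $|\prod_{j\leq i}\nu_j|=\kappa_{\alpha_i}$. In the
$(\bar\kappa,\bar\rho)$--game for $\bbQ^1(\bar z)$, let Generic treat stage
$\alpha_i$ as stage $i$ of the strategy from \ref{q1}. At the other stages she
just offers least upper bounds. Some $p^*\geq p$ forces that the success set
includes $B$. So all iterands in \ref{collapse} are $(\bar\kappa,
\bar\rho)$--bounding over $\cU$, and (b) fails.
\end{proof}

Ros{\l}anowski and Shelah \cite{RoSh:860} asked whether the implications from
A to double {\bf a} to {\bf a}, and from B to double {\bf b} to {\bf b}, can be
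reversed up to equivalence of forcing notions. None of them can.

\begin{conclusion}\label{reverse}
\begin{enumerate}
\item There is a double {\bf a}--bounding forcing notion which is not
equivalent to any B--bounding one (over $\cU,\bar\mu$).
\item Suppose all $\mu_\alpha$ are below $\lambda$. In some generic extension
without new $\lambda$--sequences there is an {\bf a}--bounding forcing notion
which is not equivalent to any double {\bf b}--bounding one (over
$\cU,\bar\mu$).
\end{enumerate}
\end{conclusion}

\begin{proof}
(1)\quad By \ref{sacks} and \ref{impl}(2).

(2)\quad Otherwise, by \ref{impl}(3), each iterand $\bbQ_n$ from
\ref{collapse} is forced to be equivalent to some $\bbQ'$ which is
persistently bounding over $\cU,\bar\mu,\bar\mu$. Generic transfers her
strategy to $\bbQ_n$. She replaces each offer by a stronger condition of
$\bbQ_n$, and each answer by a stronger condition of $\bbQ'$ extending the
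original offer. Her offers are legal because $\bbQ_n$ is separative. Now
\ref{pres}(1) contradicts \ref{collapse}.
\end{proof}

\[*\qquad *\qquad *\]

We turn to the assumption that one normal filter serves all coordinates. For
$\delta\in S$ fix an increasing continuous cofinal map $\eta_\delta:\lambda
\longrightarrow\delta$.

\begin{definition}
Let $A\subseteq\lambda$ be stationary and let $\bar g=\langle g_\delta:\delta
\in S\rangle$, where $g_\delta:\lambda\longrightarrow\delta$. We put
$\bbQ^2(A,\bar g)=\bbQ(\bar W)$, where $(e,D)\in W_\delta$ if and only if $D$
is a club of $\lambda$ and
\[e\cap\big(\eta_\delta(\alpha),g_\delta(\alpha)\big)=\emptyset\quad
\mbox{ for all }\alpha\in D\setminus A.\]
\end{definition}

\begin{proposition}\label{q2}
$\bbQ^2(A,\bar g)$ adds no new $\lambda$--sequences of elements of $\bV$. It is
B--bounding over $\cU,\bar\mu$ if $A\in\cU$, and it is C--bounding over
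$\cU,\bar\mu$ if $A$ is $\cU$--positive.
\end{proposition}

\begin{proof}
Fix $p$. In the parallel game let the threads of stage $\alpha$ be the sets
$t\subseteq\alpha$, and denote the answers by $q^\alpha_t$. Let $h_\alpha$ be
the supremum of the union of $e^p$ and the sets $e^q$ for all answers $q$
given before stage $\alpha$. In thread $t$ Generic offers the least upper
bound of the chain $\{p\}\cup\{q^\beta_{t\cap\beta}:\beta\in t\}$, with the
top point $h_\alpha+1$ added.

After the play let $\delta=\sup_{\alpha<\lambda}h_\alpha\in S$. Take a club
$D\subseteq\lambda$ such that $h_\alpha=\eta_\delta(\alpha)$ and
$g_\delta[\alpha]\subseteq h_\alpha$ for $\alpha\in D$. Let $Y=D\cap A$. The
conditions $q_\alpha=q^\alpha_{Y\cap\alpha}$, for $\alpha\in Y$, form a chain,
and $e=\bigcup_{\alpha\in Y}e^{q_\alpha}$ is a club of $\delta$. If $\alpha\in
D\setminus A$ and $\alpha'=\min(Y\setminus\alpha)$, then $e\cap(h_\alpha,
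h_{\alpha'}]=\emptyset$ and $g_\delta(\alpha)<h_{\alpha'}$. So $e\cup
\{\delta\}$, with the witness $D$ at $\delta$, gives a condition $p^*$ above
all $q_\alpha$ for $\alpha\in Y$.

If the answers of each stage $\alpha$ decide $\name{f}\rest\alpha$, then $p^*$
decides $\name{f}$. So no $\lambda$--sequences are added, and the filter $\cU$
does not grow. The other assertions hold because $p^*$ forces that the success
set includes $D\cap A$.
\end{proof}

The next proof follows a known pattern: each step jumps to the next point of
the clubs produced so far, and after $\omega$ steps the jumps reach the next
point of their intersection. This idea is Shelah's \cite[Appendix,
3.6]{Sh:f}; see \cite{Ro18}, and compare the club guessing arguments of
\cite{Sh:572}.

\begin{proposition}\label{collapse2}
Let $2\leq\sigma\leq\lambda$. Suppose that $A_i\subseteq\lambda$ are stationary
(for $i<\sigma$) and $D^*\subseteq\lambda$ is a club such that for each
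$\alpha\in D^*$ there is $i<\min(\alpha,\sigma)$ with $\alpha\notin A_i$. Then
some $\lambda$--support iteration of length at most $\sigma\cdot\omega$ of
forcing notions of the form $\bbQ^2(A_i,\bar g)$ does not preserve
$\lambda^+$.
\end{proposition}

\begin{proof}
We define the iteration recursively, stopping if some initial segment fails to
preserve $\lambda^+$. It is $({<}\lambda)$--complete, so until then $S$ is
unchanged and the sets $A_i$ stay stationary. At the coordinate $\sigma\cdot
n+i$ (for $n<\omega$, $i<\sigma$) we force with $\bbQ^2(A_i,\bar g^n)$, adding
a club $E^{n,i}$ and witnesses $D^{n,i}_\delta$. Here $\bar g^n$ is defined
as follows. If $\delta\in S\cap\acc(E^{m,i})$ for all $m<n$ and $i<\sigma$,
consider the club
\[D^n_\delta=\big\{\alpha\in D^*:\alpha\in D^{m,i}_\delta\mbox{ for all }m<n
\mbox{ and }i<\min(\alpha,\sigma)\big\},\]
and let $g^n_\delta(\alpha)=\eta_\delta\big(\min(D^n_\delta\setminus(\alpha+1))
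\big)$. For other $\delta$ let $g^n_\delta=\eta_\delta$.

Suppose that the construction does not stop and that $\lambda^+$ survives in a
generic extension by the limit. Then $E=\bigcap_{n,i}E^{n,i}$ is a club of
$\lambda^+$. Take $\delta\in E$ such that $E\cap\delta$ has order type
$\lambda\cdot\lambda$, and let $D=\bigcap_nD^n_\delta$. Let $\alpha<\alpha'$
be consecutive elements of $D$. The clubs $D^n_\delta$ decrease, so
$\sup_ng^n_\delta(\alpha)=\eta_\delta(\alpha')$. Pick $i<\min(\alpha,\sigma)$
with $\alpha\notin A_i$. For every $n$ we have $\alpha\in D^{n,i}_\delta
\setminus A_i$, and hence $E$ misses $(\eta_\delta(\alpha),g^n_\delta
(\alpha))$. Therefore $E$ misses $(\eta_\delta(\alpha),\eta_\delta(\alpha'))$.
It follows that a final segment of $E\cap\delta$ is included in
$\eta_\delta[D]$, which has order type $\lambda$. This contradicts the choice
of $\delta$.
\end{proof}

\begin{conclusion}\label{filters}
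For a non-empty family $\mathfrak U$ of normal filters on $\lambda$, the
following are equivalent.
\begin{enumerate}
\item[(a)] Every $\lambda$--support iteration in which each iterand is
B--bounding over $\cU',\bar\mu$ for some $\cU'\in\mathfrak U$ is
$\lambda$--proper.
\item[(b)] Every such iteration preserves $\lambda^+$.
\item[(c)] Some normal filter includes all members of $\mathfrak U$.
\end{enumerate}
\end{conclusion}

\begin{proof}
By \ref{main} and \ref{impl}, (c) implies (a), and (a) implies (b). If (c)
fails, there are $A_i\in\bigcup\mathfrak U$ (for $i<\lambda$) whose diagonal
intersection is non-stationary, since otherwise such intersections would
generate a normal filter. Now \ref{collapse2} with $\sigma=\lambda$ and
\ref{q2} show that (b) fails.
\end{proof}

The other question of \cite{RoSh:860} was whether its iteration theorem has a
parallel for C--bounding forcings. It has none, for any choice of the
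parameters.

\begin{conclusion}\label{cbound}
There is a full support iteration of length $\omega$ of
$({<}\lambda)$--complete forcing notions, each reasonably C--bounding over
$\cU,\bar\mu$, which collapses $\lambda^+$.
\end{conclusion}

\begin{proof}
As $\cU$ may be an ultrafilter, we start with $\bbQ_0={}^{<\lambda}2$, which
adds a function $c:\lambda\longrightarrow2$. In the parallel game let Generic
offer all $t\in{}^\alpha2$ at stage $\alpha$, and let $q^\alpha_t$ be the
answers. Given $r\in\bbQ_0$ and names $\name{B}_i$ for members of $\cU$, build
a strictly increasing continuous sequence $\langle r_i:i<\lambda\rangle$ above
$r$ with $r_{i+1}\forces\name{B}_i=B_i$. Take a limit $\alpha\in
\diag_{i<\lambda}B_i$ such that $r_\alpha$ has length $\alpha$. Then
$r_\alpha\forces\alpha\in\diag_{i<\lambda}\name{B}_i$. Its extension
$q^\alpha_{r_\alpha}$ forces $\alpha$ into the success set, and other
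extensions give $c(\alpha)$ either value. Hence $\bbQ_0$ is C--bounding (with
$p^*=p$), and the sets $A_k=c^{-1}(\{k\})$, for $k<2$, are
$\cU^{\bbQ_0}$--positive.

Continue with the iteration from \ref{collapse2} for $\sigma=2$ and $A_0,A_1$.
By \ref{q2} its finite initial segments add no $\lambda$--sequences. So it has
length $\omega$, the sets $A_0,A_1$ stay positive at all finite stages, and
all iterands are C--bounding. The proof of \ref{collapse2} shows that
$\lambda^+$ is collapsed in every generic extension by the limit.
\end{proof}

Corollary \ref{pres}(2) assumes $\mu_\alpha<\lambda$. Without this assumption
the number of visits in the proof of \ref{main} has no bound that is known
when the number of rounds must be named. We do not know whether this obstacle
is real.

\begin{problem}\label{open}
Let $\mu_\alpha=\lambda$ for all $\alpha<\lambda$. Is every $\lambda$--support
iteration of reasonably double {\bf b}--bounding forcing notions
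$\lambda$--proper?
\end{problem}

\end{document}
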